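\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\bff}{\mathbf f}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bvp}{\boldsymbol\varphi}
\newcommand{\og}{\overline\gamma}
\newcommand{\Ext}{\mathscr F}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
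\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Heat-conducting fluids and elastic shells]{Navier--Stokes--Fourier fluids
interacting with elastic shells: existence by a single limit passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breit and Schwarzacher on weak solutions
for a compressible heat-conducting fluid enclosed by a nonlinear Koiter shell.
The solutions satisfy the energy equality and the entropy inequality, and they
exist until the shell touches itself or its energy degenerates. They are obtained
in one limit passage from a time-stepping scheme, each step of which consists of
two convex minimisations and a motion along straight lines. The equations are
regularised only by a bound on the velocity. This bound grows so fast in time that
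it does not affect the test functions needed for compactness. No artificial
viscosity, artificial pressure, fixed point argument or higher regularity of the
shell is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas enclosed by a thin elastic wall exchanges energy with it. The wall is driven
by the stress of the gas, and what viscosity removes from the motion reappears as
heat. Breit and Schwarzacher \cite{BS} proved that the corresponding system, the
Navier--Stokes--Fourier equations coupled with a nonlinear Koiter shell, has weak
solutions for large data, and that these solutions conserve the total energy. The
purpose of this paper is a simpler proof of their theorem. It uses one sequence of
approximate solutions and one limit passage. It does not quote any existence or
compactness theorem for compressible fluids or for fluid-structure interaction.
What is taken from the literature are the textbook facts recalled in
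Section~\ref{sec:2}.

\subsection{State of the art}
On fixed domains the theory of weak solutions is due to Lions \cite{Li} and
Feireisl \cite{Fe}; for heat-conducting fluids see \cite{FN}. The standard
construction has three layers: a Galerkin approximation, an artificial viscosity
in the continuity equation, and an artificial pressure. Incompressible fluids
interacting with plates and linear shells were treated in \cite{CDEG,LR}, and
barotropic fluids in \cite{BS18}. Muha and Schwarzacher \cite{MS} reached the
nonlinear Koiter energy by proving fractional differentiability of the second
derivatives of the displacement.

The proof in \cite{BS} combines these methods. It keeps the three layers, solves
the Galerkin system by a fixed point argument, and develops a classical theory for
the density and temperature equations on moving domains. For the shell it uses the
solenoidal extension, the fractional estimates and the compactness theorem of
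\cite{MS}. The closest later work is that of M\'acha, Muha, Ne\v casov\'a, Roy and
Trifunovi\'c \cite{MMNRT}, who simplified the construction by splitting,
penalisation and extension to a fixed domain. They treat a linear thermoelastic
shell and obtain an energy inequality. Their method was applied to a nonlinear
shell and a mixture without temperature in \cite{KMN}. Both papers build on the
fixed domain theory and add further limit passages to it.

Time steps which combine a minimisation with the motion $x\mapsto x+\tau\bu(x)$
appear in \cite{GW} and, for fluid-structure interaction, in \cite{BKS,BrKS}. In
the compressible case \cite{BrKS} they are followed by the removal of three
regularisations. Artificial viscosity is avoided in \cite{CMZ}, for barotropic
flow on the torus and with five parameters, and in \cite{FLM}, where a bound on
$\Div\bu$ is part of the constitutive law.

\subsection{The model}
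Let $d\in\{2,3\}$ and $\omega=\R^{d-1}/\mathbb Z^{d-1}$. Let $\Omega\subset\R^d$ be
a bounded domain whose boundary is parametrised by a $C^4$ embedding
$\bvp:\omega\to\R^d$, and let $\nu$ be the outer unit normal. For a displacement
$\eta:\omega\to\R$ put
\[
\Lambda(y,s)=\bvp(y)+s\nu(y),\qquad \bvp_\eta(y)=\Lambda(y,\eta(y)),\qquad
\nu_\eta=\partial_1\bvp_\eta\times\partial_2\bvp_\eta .
\]
If $d=2$, then $\nu_\eta$ is $\partial_1\bvp_\eta$ turned by a right angle. The
orientation is such that $\nu_0=|\nu_0|\nu$. The quantity
$\og(\eta)=\nu\cdot\nu_\eta/|\nu_0|$ is a polynomial in $\eta(y)$ without
derivatives of $\eta$, and $|\nu_0|\og(s)$ is the Jacobian of $\Lambda$. The Koiter
energy is
\begin{gather*}
K(\eta)=\int_\omega\Big(\frac{\ep_0}2\,\mathbb C\mathbb G:\mathbb G
+\frac{\ep_0^3}6\,\mathbb C\mathbb R^\sharp:\mathbb R^\sharp\Big),\\
G_{ij}=\partial_i\bvp_\eta\cdot\partial_j\bvp_\eta-\partial_i\bvp\cdot\partial_j\bvp,
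\qquad
R^\sharp_{ij}=\frac{\partial_{ij}\bvp_\eta\cdot\nu_\eta}{|\nu_0|}-\partial_{ij}\bvp\cdot\nu .
\end{gather*}
Here $\ep_0>0$, and the elasticity tensor $\mathbb C(y)$ is bounded, symmetric and
uniformly positive definite on symmetric matrices.

The fluid fills the domain $\Omega_{\eta(t)}$ enclosed by
$\bvp_{\eta(t)}(\omega)$. Its density $\vr$, velocity $\bu$ and temperature $\vt$
are coupled to $\eta$ by
\begin{equation}\label{system}
\begin{aligned}
\partial_t\vr+\Div(\vr\bu)&=0&&\text{in }\Omega_\eta,\\
\partial_t(\vr\bu)+\Div(\vr\bu\otimes\bu)&=\Div\bT+\vr\bff&&\text{in }\Omega_\eta,\\
\partial_tZ+\Div(Z\bu)-\Div\big(\varkappa(\vt)\nabla\vt/\vt\big)&=\sigma+\vr H/\vt&&\text{in }\Omega_\eta,\\
\partial_t^2\eta+K'(\eta)&=g-\nu\cdot(\bT\circ\bvp_\eta)\nu_\eta&&\text{in }\omega,\\
\bu\circ\bvp_\eta=\partial_t\eta\,\nu,\qquad(\nabla\vt\circ\bvp_\eta)\cdot\nu_\eta&=0&&\text{in }\omega .
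\end{aligned}
\end{equation}
The stress $\bT$, the entropy per unit volume $Z$ and the entropy production
$\sigma$ are specified in Section~\ref{sec:const}. The forces $\bff,g$ and the heat
source $H$ are given, and so are the initial values
$(\vr_0,\bq_0,\vt_0,\eta_0,\eta_1)$ of $(\vr,\vr\bu,\vt,\eta,\partial_t\eta)$. In
short, the result is the following; see Theorem~\ref{thm:main} for the precise
statement.

\begin{theorem}[Breit--Schwarzacher]
Let the adiabatic exponent satisfy $\gamma>\frac{12}7$ if $d=3$ and $\gamma>1$ if
$d=2$. For data of finite energy and entropy, \eqref{system} has a weak solution
which satisfies the energy equality. It exists until the shell touches itself or
$\og(\eta)$ vanishes somewhere.
\end{theorem}

\subsection{Mathematical strategy}
To prove compactness of the density one has to test the momentum equation with
$\nabla\Delta^{-1}\beta(\vr)$. A Galerkin system does not admit this test function,
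and this is the origin of the usual layers. We use an approximation which admits it.

In each time step the velocities of fluid and shell minimise a quadratic functional
under the constraints
\[
\|\bu\|_{W^{1,\infty}}+\|\partial_t\eta\|_{W^{2,\infty}}\lesssim M(t)=Ae^{nt},\qquad
[\nabla\bu]_{1/2}\lesssim N(t)=e^{M(t)/\sqrt n},
\]
where $[\,\cdot\,]_{1/2}$ is the H\"older seminorm. Then all particles move along
straight lines, so the continuity equation and the kinematic coupling hold exactly.
The energy lost in the minimisation is returned to the fluid as heat. It is common
to turn artificial dissipation into heat \cite{FN,BS}. We spread it uniformly over
the domain, which is compatible with the entropy inequality. The total energy is
then conserved, and the entropy bounds the total loss. This bounds the Lagrange
multiplier of the constraint, so the momentum equation holds in the limit for all
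test functions that are small compared with $M$ and $N$.

The main point is that the test functions we need are of this kind. The shell and
the density arise from the velocity by integration in time. Because $M$ and $N$ grow
fast, this gives $\|\eta\|_{W^{2,\infty}}\le M/n$ and $[\log\vr]_{1/2}\le N/n$. The
logarithmic estimate for singular integrals, familiar from \cite{BKM}, then bounds
$\nabla^2\Delta^{-1}\beta(\vr)$ by $C\log N=CM/\sqrt n$. To our knowledge this use of
a growing constraint is new.

Two further observations shorten the limit passage. First, functions on the shell
can be extended constantly along the normal lines. This extension does not depend on
$\eta$, and its divergence contains no derivative of the extended function, so it
can be paired with a pressure in $L^1$. Since $K'$ is monotone up to lower order
terms (compare the Minty-type condition in \cite{BKS,BrKS}), testing with the
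displacement itself gives strong convergence in $W^{2,2}$. Second, the term $\vr\vt$
in the pressure compensates for the growth of the viscosity. Hence the density
oscillations have an integrable variance, and no weighted estimates are needed.
Apart from this, the treatment of temperature and density in Section~\ref{sec:5}
follows the ideas of \cite{Li,Fe,FN}, and concentrations of the pressure at the
boundary are excluded as in \cite{Ku,BS18}. We prove all these steps.

\subsection{Overview of the paper}
Section~\ref{sec:2} contains the tools and the main theorem. Section~\ref{sec:3}
describes one time step for density and temperature when the velocity is given. The
approximate solutions are constructed in Section~\ref{sec:4}, and the limit is taken
in Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Structural and constitutive assumptions}\label{sec:const}
As in \cite{BS}, the pressure and the internal energy and entropy per unit volume are
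\[
p=\vr^\gamma+\vr\vt+\frac a3\vt^4,\qquad
E=\frac{\vr^\gamma}{\gamma-1}+c_v\vr\vt+a\vt^4,\qquad
Z=\frac{4a}3\vt^3+c_v\vr\log\vt-\vr\log\vr,
\]
with $a,c_v>0$. Note that $p$ and $E$ are comparable, that $Z\le C(1+E)$, and that
$\partial_\vt E=\vt\,\partial_\vt Z$. With the symmetric gradient $\mathcal D\bu$ we set
\begin{gather*}
\bS=\mu(\vt)\Big(\mathcal D\bu-\frac1d\Div\bu\,\mathbb I\Big)+\lambda(\vt)\Div\bu\,\mathbb I,
\qquad\bT=\bS-p\,\mathbb I,\\
\sigma=\frac{\bS:\nabla\bu}{\vt}+\frac{\varkappa(\vt)|\nabla\vt|^2}{\vt^2}.
\end{gather*}
The coefficients are continuous on $[0,\infty)$. Both $\mu$ and $\lambda$ are
comparable to $1+\vt$, and $\varkappa$ is comparable to $1+\vt^3$. Thus
\begin{equation}\label{sigma}
\sigma\ge c\big(|\mathcal D\bu|^2+|\nabla\log\vt|^2+|\nabla\vt|^2+|\nabla\vt^{3/2}|^2\big).
\end{equation}

\begin{lemma}\label{lem:K}
$K$ is a continuous polynomial on $W^{2,2}(\omega)$, and
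$\|\nabla\eta\|_{L^4}^4\le C(1+K(\eta))$. Let $\og(\eta)\ge c_0>0$. Then
$\|\eta\|_{W^{2,2}}$ is bounded in terms of $c_0$, $\|\eta\|_{L^2}$ and $K(\eta)$.
Moreover, for $\zeta\in W^{2,2}(\omega)$ and $b=\eta-\zeta$,
\begin{equation}\label{mono}
c\|\nabla^2b\|_{L^2}^2\le K'(\eta)b-K'(\zeta)b+C\|b\|_{W^{1,4}},
\end{equation}
where $c,C>0$ depend on $c_0$ and on bounds for $\eta,\zeta$ in $W^{2,2}$.
\end{lemma}

\begin{proof}
We have $\partial_i\bvp_\eta=\partial_i\eta\,\nu+(\partial_i\bvp+\eta\,\partial_i\nu)$,
and the bracket is orthogonal to $\nu$. Hence $\tr\mathbb G\ge|\nabla\eta|^2-C$, and
$\nu_\eta$ is affine in $\nabla\eta$. It follows that
$\mathbb R^\sharp=\og(\eta)\nabla^2\eta+\mathbb P$, where $\mathbb P$ and $\mathbb G$
are polynomials in $(\eta,\nabla\eta)$ with bounded coefficients and of degree at most
two in $\nabla\eta$. Since $W^{2,2}\subset W^{1,4}\subset L^\infty$, this gives all
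claims except \eqref{mono}. On bounded subsets of $W^{2,2}$ it also gives
\[
K'(\eta)b=\frac{\ep_0^3}3\int_\omega\og(\eta)\,\mathbb C\mathbb R^\sharp(\eta):\nabla^2b
+O(\|b\|_{W^{1,4}}).
\]
Finally, $\og(\eta)\mathbb R^\sharp(\eta)-\og(\zeta)\mathbb R^\sharp(\zeta)$ differs from
$\og(\eta)^2\nabla^2b$ by $O(\|b\|_{W^{1,4}})$ in $L^2$.
\end{proof}

\subsection{Function spaces on variable domains}
Let $\eta\in C(\omega)$. If $\bvp_\eta$ is injective, then
$\R^d\setminus\bvp_\eta(\omega)$ has exactly one bounded component $\Omega_\eta$, by the
Jordan--Brouwer theorem. We call $\eta$ \emph{admissible} if $\bvp_\eta$ is injective,
$\og(\eta)>0$, and $\Lambda(y,s)\in\Omega_\eta$ for $s$ slightly smaller than $\eta(y)$.
Every displacement within the tubular neighbourhood of $\partial\Omega$ is admissible.

A \emph{chart} is a pair $\xi\in C^\infty(\omega)$, $r>0$ such that $\Lambda$ is injective
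with positive Jacobian on $\{|s-\xi(y)|\le5r\}$. We use $(y,s)$ as coordinates on the image
of this set. We say that $\eta$ \emph{belongs to the chart} if
$\|\eta-\xi\|_{L^\infty}<r$. Fix $\chi_0\in C_c^\infty((-5,5);[0,1])$ with $\chi_0=1$ on
$[-2,2]$ and $|\chi_0'|\le\frac12$, and put $\chi=\chi_0((s-\xi(y))/r)$. The Hanzawa
transform
\[
\Psi_\eta(y,s)=\big(y,\,s+(\eta-\xi)(y)\,\chi\big),
\]
extended by the identity, is a homeomorphism of $\R^d$. It is increasing in $s$ and maps
$\Omega_\xi$ onto $\Omega_\eta$.

\begin{lemma}\label{lem:chart}
If $\bvp_\eta$ is injective and $\og(\eta)>0$, then $\eta$ belongs to a chart. If one member
of a chart is admissible, then all are.
\end{lemma}

\begin{proof}
The map $\Lambda$ is injective on the compact graph of $\eta$ and a local diffeomorphism near
it. Hence it is injective on a neighbourhood of the graph. The second claim follows from the
properties of $\Psi_\eta$.
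\end{proof}

Let $(q^*,\ell^*)=(6,4)$ if $d=3$ and $q^*=\ell^*=\infty$ if $d=2$. For
$v\in W^{1,2}(\Omega_\eta)$ define $\tr_\eta v=(v\circ\Psi_\eta)\circ\bvp_\xi$. This is the limit
of $v(\Lambda(y,s))$ as $s\uparrow\eta(y)$, so it does not depend on the chart.

\begin{lemma}\label{lem:sob}
Let $\eta\in W^{2,2}(\omega)$ be admissible and belong to a chart, and let $1<m<2$, $q<q^*$ and
$\ell<\ell^*$. The following hold with constants depending only on the chart, the exponents and
a bound for $\|\eta\|_{W^{2,2}}$.
\begin{itemize}
\item[(a)] $W^{1,2}(\Omega_\eta)\subset L^q(\Omega_\eta)$, and there is a bounded linear extension
$W^{1,2}(\Omega_\eta)\to W^{1,m}(\R^d)$.
\item[(b)] $\tr_\eta$ is bounded from $W^{1,2}(\Omega_\eta)$ to $W^{1-1/m,m}(\omega)$. For $m$ close
to $2$ this space embeds compactly into $L^\ell(\omega)$.
\item[(c)] $\|v\|_{L^2}\le C(\|\nabla v\|_{L^2}+\|\tr_\eta v\|_{L^2})$. If $v$ vanishes on a set of
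measure at least $c>0$, then $\|v\|_{L^2}\le C(c)\|\nabla v\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The Jacobian of $\Psi_\eta$ is a continuous function of $x$ and $\eta(y)$ which is bounded above and
below. Moreover $|\nabla\Psi_\eta^{\pm1}|\le C(1+|\nabla\eta(y)|)$, and this is bounded in every
Lebesgue space with finite exponent. So composition with $\Psi_\eta^{\pm1}$ preserves Lebesgue
spaces, and it loses arbitrarily little in the exponent of the gradient. Now apply the embedding,
extension, trace and Poincar\'e theorems on the fixed $C^3$ domain $\Omega_\xi$.
\end{proof}

\subsection{Extensions on variable domains}
A pair $(\bphi,b)$ of functions on $\R^d$ and $\omega$ is \emph{coupled to} $\eta$ if
$\bphi\circ\bvp_\eta=b\nu$. In a chart we define
\[
\Ext b=b(y)\,\chi\,\nu(y).
\]
The pair $(\Ext b,b)$ is coupled to every member of the chart. Since $\nu\cdot\nabla=\partial_s$,
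\begin{equation}\label{divF}
\Div\Ext b=b\,\Div(\chi\nu).
\end{equation}
The next lemma is a variant of the Korn identities in \cite{CDEG,LR,MS} for fields that are not
solenoidal.

\begin{lemma}\label{lem:korn}
Let $\eta\in C^1(\omega)$ be admissible and belong to a chart, and let
$(\bu,b)\in C^1(\R^d)\times C^1(\omega)$ be coupled to $\eta$. Then, with $C$ depending only on the
chart,
\[
\|\nabla\bu\|_{L^2(\Omega_\eta)}^2\le2\|\mathcal D\bu\|_{L^2(\Omega_\eta)}^2+C\|b\|_{L^2(\omega)}^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathbf n$ be the outer unit normal. The divergence theorem gives
\[
\int_{\Omega_\eta}\big(|\nabla\bu|^2+(\Div\bu)^2-2|\mathcal D\bu|^2\big)
=\int_{\partial\Omega_\eta}\big(\bu\Div\bu-(\bu\cdot\nabla)\bu\big)\cdot\mathbf n .
\]
On the boundary $\bu=\Ext b$, so $\nabla(\bu-\Ext b)=\mathbf c\otimes\mathbf n$ for some $\mathbf c$.
Such a matrix contributes nothing to the last integrand, and we may replace $\bu$ by $\Ext b$ in it.
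As $\partial_s(b\nu)=0$, the integral equals $\int_\omega b^2\,(\Div\nu)\,|\nu_0|\og(\eta)$.
\end{proof}

\subsection{Convergence in variable domains}
Functions on a fluid domain, and also their gradients, are extended by zero. Convergence refers to
these extensions, whose supports will lie in a fixed ball. We write $L^pL^q$ for mixed norms in time
and space, and $\overline{F}$ for the weak $L^1$ limit of a sequence $F_n$. Subsequences are not
relabelled. We use the following standard facts.

\smallskip\noindent(F1) (Egorov's theorem.) If $v_n\to v$ a.e., $z_n\wto z$ in $L^1$, and $v_nz_n$ is
equi-integrable, then $v_nz_n\wto vz$ in $L^1$.

\smallskip\noindent(F2) (Young measures, \cite[Chapter 6]{Pe}.) A bounded sequence $z_n$ in $L^1$ has a
subsequence generating probability measures $\pi=\pi_{t,x}$ with the following property. If $F$ is
continuous and $F(z_n)$ is equi-integrable, then $F(z_n)\wto\av F:=\int F\,d\pi$. If $\pi$ is a.e.\ a
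Dirac mass, then $z_n$ converges in measure. We shall use the identity
\begin{equation}\label{cov}
\av{FG}-\av F\av G=\frac12\iint(F(z)-F(z'))(G(z)-G(z'))\,d\pi(z)\,d\pi(z').
\end{equation}

\noindent(F3) (Newtonian potential, \cite[Chapters 4 and 9]{GT}.) Let $\alpha$ be supported in a ball $B$
and let $\Phi=\nabla\Delta^{-1}\alpha$. For $1<m<\infty$ and $0<\ep<\frac12$,
\begin{gather*}
\|\Phi\|_{W^{1,m}(B)}\le C\|\alpha\|_{L^m},\qquad[\nabla\Phi]_{1/2}\le C[\alpha]_{1/2},\\
\|\nabla\Phi\|_{L^\infty}\le C\big(\|\alpha\|_{L^\infty}\log\tfrac1\ep+\ep^{1/2}[\alpha]_{1/2}\big).
\end{gather*}
The last bound follows by splitting the singular integral at distance $\ep$. By the first, the
divergence and curl of a field supported in $B$ control its gradient in $L^m$.

\smallskip\noindent(F4) (Renormalisation, \cite[Theorem II.1]{DL}.) Let $v$ be bounded,
$\bu\in L^1W^{1,1}(\R^d)$ and $G\in L^1$. Suppose that $\partial_tv+\Div(v\bu)=G$ in distributions, with
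initial value $v_0$. Then for $\beta\in C^1$
\[
\partial_t\beta(v)+\Div(\beta(v)\bu)=(\beta(v)-v\beta'(v))\Div\bu+\beta'(v)G,
\]
with initial value $\beta(v_0)$. (The initial value is included by setting $\bu=0$, $G=0$ and $v=v_0$ for
$t<0$.)

\smallskip
We call a sequence $v_n$ \emph{compact in time} on a cylinder $I'\times B$ if $t\mapsto\int_Bv_n\psi$ is
relatively compact in $L^1(I')$ for every $\psi\in C_c^\infty(B)$. The next lemma is a version of
\cite[Lemma 5.1]{Li}.

\begin{lemma}\label{lem:prod}
On $I'\times B$ let $v_n\wto v$ in $L^{p_1}L^{q_1}$ and $z_n\wto z$ in $L^{p_2}L^{q_2}$, with finite
exponents such that $\frac1{p_1}+\frac1{p_2}<1$ and $\frac1{q_1}+\frac1{q_2}<1$. If $v_n$ is compact in time
and $\nabla z_n$ is bounded in $L^1$, then $v_nz_n\wto vz$ in $L^1$.
\end{lemma}

\begin{proof}
The products are equi-integrable. After multiplying $z_n$ by a test function, it suffices to prove
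$\iint v_nz_n\to\iint vz$ when all $z_n$ are supported in one compact set. Let the superscript $\ep$ denote
mollification in $x$. Then $\|z_n-z_n^\ep\|_{L^1}\le C\ep$. By interpolation $z_n-z_n^\ep$ is small in
$L^{p_1'}L^{q_1'}$, uniformly in $n$. For fixed $\ep$, compactness in time gives $v_n^\ep\to v^\ep$ in $L^1$ on
the support of the $z_n$, and hence in $L^{p_2'}L^{q_2'}$. Thus
$\iint v_nz_n^\ep=\iint v_n^\ep z_n\to\iint v^\ep z=\iint vz^\ep$.
\end{proof}

\subsection{Weak solutions and main theorem}
Let $\mathcal B$ be the set of $\beta\in C^1([0,\infty))$ with $\beta(0)=0$ and $\beta'(z)=0$ for large $z$. We
abbreviate
\begin{align*}
\mathcal L(\bphi,b)&=\int_{\Omega_\eta}\Big(\vr\bu\cdot\big(\partial_t\bphi+(\bu\cdot\nabla)\bphi\big)
-\bT:\nabla\bphi+\vr\bff\cdot\bphi\Big)+\int_\omega(\partial_t\eta\,\partial_tb+gb)-K'(\eta)b,\\
\mathcal S(\psi)&=\int_{\Omega_\eta}\Big(Z(\partial_t\psi+\bu\cdot\nabla\psi)
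-\frac{\varkappa(\vt)\nabla\vt}\vt\cdot\nabla\psi+\Big(\sigma+\frac{\vr H}\vt\Big)\psi\Big),\\
\mathcal E&=\int_{\Omega_\eta}\Big(\frac12\vr|\bu|^2+E\Big)+\frac12\int_\omega|\partial_t\eta|^2+K(\eta),\qquad
\mathcal W=\int_{\Omega_\eta}\vr(H+\bff\cdot\bu)+\int_\omega g\,\partial_t\eta .
\end{align*}
By $\mathcal E_0$ and $Z_0$ we denote the energy and the entropy density of the initial data.

\begin{definition}\label{def:weak}
A \emph{weak solution} on $I=(0,T')$ is a quadruplet $(\eta,\bu,\vr,\vt)$ such that $\eta(t)$ is admissible for
all $t\in\overline I$, $\vr\ge0$ and $\vt>0$ a.e.,
\begin{gather*}
\eta\in W^{1,\infty}(I;L^2(\omega))\cap L^\infty(I;W^{2,2}(\omega)),\qquad\vr\in C_w(\overline I;L^\gamma(\Omega_\eta)),\\
\vt\in L^\infty(I;L^4(\Omega_\eta)),\qquad\bu,\ \vt,\ \log\vt\in L^2(I;W^{1,2}(\Omega_\eta)),
\end{gather*}
$\eta(0)=\eta_0$, $\tr_\eta\bu=\partial_t\eta\,\nu$, and the following hold. All test functions vanish near
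$t=T'$, and all terms are required to be integrable.
\begin{itemize}
\item[(O1)] For all Lipschitz fields $\bphi$ on $\overline I\times\R^d$ and all $b\in C^\infty(\overline I\times\omega)$
which are coupled to $\eta(t)$ at each time,
\[
\int_I\mathcal L(\bphi,b)+\int_{\Omega_{\eta_0}}\bq_0\cdot\bphi(0)+\int_\omega\eta_1b(0)=0 .
\]
\item[(O2)] For $\beta(z)=z$ and for all $\beta\in\mathcal B$, and for all $\psi\in C^\infty(\overline I\times\R^d)$,
\[
\int_I\int_{\Omega_\eta}\Big(\beta(\vr)(\partial_t\psi+\bu\cdot\nabla\psi)+(\beta(\vr)-\vr\beta'(\vr))\Div\bu\,\psi\Big)
+\int_{\Omega_{\eta_0}}\beta(\vr_0)\psi(0)=0 .
\]
\item[(O3)] $\int_I\mathcal S(\psi)+\int_{\Omega_{\eta_0}}Z_0\psi(0)\le0$ for all non-negative
$\psi\in C^\infty(\overline I\times\R^d)$.
\item[(O4)] $\mathcal E(t)=\mathcal E_0+\int_0^t\mathcal W$ for a.e.\ $t\in I$.
\end{itemize}
\end{definition}

Multiplying the test functions by functions of time, one obtains the formulation of \cite{BS} with boundary terms
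in time, and the initial conditions $(\vr\bu)(0)=\bq_0$, $\partial_t\eta(0)=\eta_1$, $\vr(0)=\vr_0$ and
$Z(0+)\ge Z_0$. The boundary condition for $\vt$ is expressed by the fact that $\psi$ need not vanish on the shell.
The sign of the heat flux in (O3) is the one dictated by \eqref{system}. We ask slightly more than \cite{BS}, where
only $\mathcal D\bu$, and not $\nabla\bu$, belongs to $L^2$.

\begin{theorem}\label{thm:main}
Let $T>0$, and let $\gamma>\frac{12}7$ if $d=3$ and $\gamma>1$ if $d=2$. Let $\eta_0\in W^{2,2}(\omega)$ be admissible,
and let
\begin{gather*}
\eta_1\in L^2(\omega),\quad0\le\vr_0\in L^\gamma(\Omega_{\eta_0}),\quad0\le\vt_0\in L^4(\Omega_{\eta_0}),\quad
|\bq_0|^2/\vr_0\in L^1(\Omega_{\eta_0}),\\
\bff\in L^2(0,T;L^\infty(\R^d)),\quad g\in L^2((0,T)\times\omega),\quad0\le H\in L^\infty((0,T)\times\R^d).
\end{gather*}
Suppose that
\begin{equation}\label{implicit}
Z_0\in L^1(\Omega_{\eta_0}),\qquad(\vr_0,\vt_0)\not\equiv(0,0).
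\end{equation}
Then there are $T_*\in(0,T]$ and $(\eta,\bu,\vr,\vt)$, with $\eta\in C([0,T_*]\times\omega)$, which is a weak solution
on $(0,T')$ for every $T'<T_*$. Either $T_*=T$ and it is a weak solution on $(0,T)$, or $\bvp_{\eta(T_*)}$ is not
injective, or $\og(\eta(T_*))$ has a zero.
\end{theorem}

\begin{remark}[The hypotheses]
Condition \eqref{implicit} is not listed in the statement in \cite{BS}, but it is implicit there: the a priori
estimates start from the initial entropy. It cannot be omitted. Take a constant density $\vr_0\ge0$ and
$g=-\vr_0^\gamma|\nu_0|$, and let all other data vanish. Convexity and conservation of mass give
\[
\int_{\Omega_\eta}\frac{\vr^\gamma}{\gamma-1}\ge\frac{\vr_0^\gamma|\Omega|}{\gamma-1}-\vr_0^\gamma(|\Omega_\eta|-|\Omega|).
\]
For small times $|\Omega_\eta|-|\Omega|=\int_\omega|\nu_0|\eta+O(\|\eta\|_{L^2}^2)$. So (O4) implies
$\frac12\|\partial_t\eta\|_{L^2}^2+a\int\vt^4\le C\|\eta\|_{L^2}^2$. By Gronwall's lemma $\eta=0$ and $\vt=0$, which
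contradicts $\log\vt\in L^2$. On the other hand, the compatibility condition between $\eta_1$ and $\bq_0$ assumed in
\cite{BS} is not needed.
\end{remark}

\section{Equations for density and temperature in variable domains}\label{sec:3}

In this section we perform one time step of length $\tau$ with a given velocity. Let $O\subset\R^d$ be a bounded domain
and let $\vr,\vt\in L^\infty(O)$. Let $\bu\in C^1(\R^d;\R^d)$ and assume
\[
\|\bu\|_{W^{1,\infty}}\le M,\qquad[\nabla\bu]_{1/2}\le N,\qquad\vr,\vt\ge1/\Gamma,\qquad1\le M\le\Gamma,
\]
where $\tau\Gamma^4$ is sufficiently small. The constants $C$ in this section depend only on $d$ and the constitutive laws.

\subsection{The continuity equation}
For $0\le h\le\tau$ the map $X_h=\mathrm{id}+h\bu$ is a diffeomorphism of $\R^d$. Put $J_h=\det\nabla X_h$, and define
$\vr_h$ on $X_h(O)$ and $\bu_h$ on $\R^d$ by
\[
\vr_h\circ X_h=\vr/J_h,\qquad\bu_h\circ X_h=\bu .
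\]

\begin{lemma}\label{lem:rho}
For $\beta\in C^1$ and smooth $\psi=\psi(h,x)$,
\[
\frac d{dh}\int_{X_h(O)}\beta(\vr_h)\psi=\int_{X_h(O)}\Big(\beta(\vr_h)(\partial_h\psi+\bu_h\cdot\nabla\psi)
+(\beta(\vr_h)-\vr_h\beta'(\vr_h))\Div\bu_h\,\psi\Big).
\]
Moreover $\vr_h\ge(1-ChM)\inf\vr$ and
\[
[\log\vr_h]_{1/2}\le(1+ChM)\big([\log\vr]_{1/2}+ChN\big).
\]
\end{lemma}

\begin{proof}
Change variables to $O$ and use $\partial_hJ_h=J_h(\Div\bu_h)\circ X_h$. The estimates follow from $|J_h-1|\le ChM$,
$[\log J_h]_{1/2}\le ChN$ and $\mathrm{Lip}(X_h^{-1})\le1+ChM$.
\end{proof}

\subsection{The internal energy equation}
Write $X=X_\tau$, $J=J_\tau$, $O^+=X(O)$ and $\vr^+=\vr_\tau$. The quantities $E,Z,\bS,\bT$ are formed with
$(\vr,\vt,\bu)$, and $E^+,Z^+$ with $(\vr^+,\vt^+)$.

\begin{lemma}\label{lem:theta}
Let $0\le\mathfrak h\in L^\infty(O^+)$. There is $\vt^+\in W^{1,2}(O^+)\cap L^\infty(O^+)$ with
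$\vt^+\ge(1-C\tau M)\inf\vt$ such that
\begin{equation}\label{stepE}
\int_{O^+}E^+=\int_O(E+\tau\bT:\nabla\bu)+\int_{O^+}\mathfrak h+O(\tau^2\Gamma^8)\int_OE
\end{equation}
and, for all non-negative $\psi\in C^1(\R^d)$,
\begin{equation}\label{stepZ}
\begin{aligned}
\int_{O^+}Z^+\psi\ge{}&\int_O\Big(Z+\tau\frac{\bS:\nabla\bu}\vt\Big)\psi\circ X+\int_{O^+}\frac{\mathfrak h\psi}{\vt^+}
-C\tau^2\Gamma^8\int_O(1+E)\,\psi\circ X\\
&+\tau\int_{O^+}\varkappa(\vt^+)\Big(\frac{|\nabla\vt^+|^2}{(\vt^+)^2}\psi-\frac{\nabla\vt^+}{\vt^+}\cdot\nabla\psi\Big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We first treat friction and compression explicitly. Define $\vt^*$ on $O$ by
\[
(c_v\vr+4a\vt^3)(\vt^*-\vt)=\tau\Big(\bS:\nabla\bu-\Big(\vr\vt+\frac{4a}3\vt^4\Big)\Div\bu\Big).
\]
Since $0\le\bS:\nabla\bu\le C(1+\vt)M^2$, we have $\vt^*\ge(1-C\tau M)\vt$ and $|\vt^*/\vt-1|\le C\tau\Gamma^4$. Also
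$J=1+\tau\Div\bu+O(\tau^2M^2)$. We expand
\begin{align*}
JE(\vr/J,\vt^*)&=\frac{J^{1-\gamma}\vr^\gamma}{\gamma-1}+c_v\vr\vt^*+aJ(\vt^*)^4,\\
JZ(\vr/J,\vt^*)&=\frac{4a}3J(\vt^*)^3+c_v\vr\log\vt^*-\vr\log\vr+\vr\log J
\end{align*}
in the variables $(J,\vt^*/\vt)$ around $(1,1)$. This gives
\begin{equation}\label{taylor}
\begin{aligned}
JE(\vr/J,\vt^*)&=E+\tau\bT:\nabla\bu+O(\tau^2\Gamma^8)E,\\
JZ(\vr/J,\vt^*)&=Z+\tau\,\bS:\nabla\bu/\vt+O(\tau^2\Gamma^8)(1+E).
\end{aligned}
\end{equation}

Next we treat conduction implicitly. Let $E^*$ and $Z^*$ be formed with $(\vr^+,\vt^*\circ X^{-1})$. We look for $\vt^+$ with
\begin{equation}\label{heat}
\int_{O^+}(E^+-E^*-\mathfrak h)\psi+\tau\int_{O^+}\varkappa(\vt^+)\nabla\vt^+\cdot\nabla\psi=0
\qquad\text{for all }\psi\in W^{1,2}(O^+).
\end{equation}
Put $\theta_-=\inf\vt^*$ and choose $\theta_+>\theta_-$ such that
$E(\vr^+,\theta_-)\le E^*+\mathfrak h\le E(\vr^+,\theta_+)$. Let $\mathcal K$ be a primitive of $\varkappa$ and
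$z_\pm=\mathcal K(\theta_\pm)$. Define $e(x,z)=E(\vr^+(x),\mathcal K^{-1}(z))$ for $z\in[z_-,z_+]$, and continue $e$ in $z$
with slope one. Then $e$ is strictly increasing in $z$, and the functional
\[
z\mapsto\int_{O^+}\Big(\frac\tau2|\nabla z|^2+\int_0^ze(x,z')\,dz'-(E^*+\mathfrak h)z\Big)
\]
is convex and coercive on $W^{1,2}(O^+)$. Testing the equation for its minimiser with $(z-z_+)_+$ and $(z_--z)_+$ shows that
$z_-\le z\le z_+$. So $\vt^+=\mathcal K^{-1}(z)$ solves \eqref{heat}, and $\vt^+\ge\theta_-$.

Now \eqref{stepE} follows from \eqref{taylor} and \eqref{heat} with $\psi=1$. Since $\partial_\vt Z=\partial_\vt E/\vt$ and
$\partial_\vt E>0$, we have $Z^+-Z^*\ge(E^+-E^*)/\vt^+$. Testing \eqref{heat} with $\psi/\vt^+$ and using \eqref{taylor} gives
\eqref{stepZ}.
\end{proof}

\section{Construction of an approximate solution}\label{sec:4}

From now on $n$ is a large integer, the constants $c,C$ do not depend on $n$, and $o(1)$ refers to $n\to\infty$.

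\subsection{The scheme}
By mollification we choose smooth $\bff_n,g_n$ and $H_n\ge0$ with bounded derivatives such that $\bff_n\to\bff$ and $H_n\to H$
a.e., $g_n\to g$ in $L^2$, and $\|\bff_n\|_{L^2L^\infty}+\|H_n\|_{L^\infty}\le C$. Next we truncate $\vt_0$ to $[1/n,n]$ and
mollify it. On a fine enough scale this gives $\vt_{0,n}$ with $\vt_{0,n}\to\vt_0$ in $L^4_{\rm loc}$ and
$\vr_0\log\vt_{0,n}\to\vr_0\log\vt_0$ in $L^1$. Then we choose smooth admissible $\eta_{0,n}\to\eta_0$ in $W^{2,2}$ and smooth
$\vr_{0,n}>0$, constant outside a ball, with $\|\vr_{0,n}1_{\Omega_{\eta_{0,n}}}-\vr_0\|_{L^\gamma}\le1/n$. The scheme starts from
\[
\eta^0=\eta_{0,n},\quad b^{-1}=\eta_1,\quad\Omega^0=\Omega_{\eta^0},\qquad
(\vr^0,\vt^0,\bv^0)=\Big(\vr_{0,n},\vt_{0,n},\frac{\bq_0}{\sqrt{\vr_0\vr_{0,n}}}\Big)\ \text{ on }\Omega^0,
\]
where $\bv^0=0$ if $\vr_0=0$. The momentum, the energy density and the entropy density of this state converge in $L^1$ to those
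of the data.

Choose $A=A_n\ge n$ so large that the $C^2$ norms of $\eta_{0,n}$, $\log\vr_{0,n}$, $\log\vt_{0,n}$, $\bff_n$, $g_n$ and $H_n$ are
at most $A/n$. Put
\[
M(t)=Ae^{nt},\qquad N(t)=e^{M(t)/\sqrt n},\qquad\Gamma=e^{M(T)},\qquad\tau=T/\lceil e^\Gamma\rceil,\qquad t_j=j\tau .
\]
We write $C_n$ for any quantity bounded by $C\Gamma^C$. Then $\tau^{1/3}C_n\to0$. Since $M\ge n$, we have $N\ge e^{\sqrt M}$, and
so $M^2/N\to0$ uniformly in $t$. For $\bphi\in C^1(\R^d;\R^d)$ and $b\in W^{2,\infty}(\omega)$ define
\[
\tn{(\bphi,b)}_t=\frac{\|\bphi\|_{W^{1,\infty}}+\|b\|_{W^{2,\infty}}}{M(t)}+\frac{[\nabla\bphi]_{1/2}}{N(t)} .
\]

Suppose that $(\eta^j,b^{j-1},\Omega^j,\vr^j,\vt^j,\bv^j)$ is given, with $t_j<T$. Let $\bff^j,g^j,H^j$ be the values of
$\bff_n,g_n,H_n$ at $t_j$, and let $p^j=p(\vr^j,\vt^j)$. Similar notation is used for the other quantities.

\smallskip\noindent\emph{Step 1: the velocities.} Let $(\bu^j,b^j)$ minimise
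\begin{align*}
&\frac12\int_{\Omega^j}\vr^j|\bu-\bv^j|^2+\frac12\int_\omega|b-b^{j-1}|^2+\frac\tau2\int_{\Omega^j}\bS(\vt^j,\nabla\bu):\nabla\bu\\
&\qquad+\tau\Big(K'(\eta^j)b-\int_\omega g^jb-\int_{\Omega^j}(p^j\Div\bu+\vr^j\bff^j\cdot\bu)\Big)
\end{align*}
among all pairs $(\bu,b)$ coupled to $\eta^j$ with $\tn{(\bu,b)}_{t_j}\le1$. This set is convex and contains $0$. It is compact for
the convergence of $\bu$ in $C^1_{\rm loc}$ and the weak$^*$ convergence of $b$ in $W^{2,\infty}$, so a minimiser exists. The
derivative of the functional at the minimiser is $-R^j$, where
\begin{align*}
R^j(\bphi,b)&=\int_{\Omega^j}\vr^j(\bv^j-\bu^j)\cdot\bphi+\int_\omega(b^{j-1}-b^j)b-\tau F^j(\bphi,b),\\
F^j(\bphi,b)&=\int_{\Omega^j}(\bT^j:\nabla\bphi-\vr^j\bff^j\cdot\bphi)+K'(\eta^j)b-\int_\omega g^jb,
\end{align*}
and $\bT^j=\bS(\vt^j,\nabla\bu^j)-p^j\mathbb I$. By minimality, $R^j(\bphi,b)\le R^j(\bu^j,b^j)$ for all competitors $(\bphi,b)$. Define
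\begin{equation}\label{defD}
\begin{aligned}
D^j&=R^j(\bu^j,b^j)+\frac12\int_{\Omega^j}\vr^j|\bu^j-\bv^j|^2+\frac12\int_\omega|b^j-b^{j-1}|^2\\
&=\frac12\int_{\Omega^j}\vr^j(|\bv^j|^2-|\bu^j|^2)+\frac12\int_\omega(|b^{j-1}|^2-|b^j|^2)-\tau F^j(\bu^j,b^j).
\end{aligned}
\end{equation}
The first line shows that $D^j\ge0$ and
\begin{equation}\label{mult}
|R^j(\bphi,b)|\le D^j\,\tn{(\bphi,b)}_{t_j}\qquad\text{for all $(\bphi,b)$ coupled to $\eta^j$}.
\end{equation}
The second line shows that $D^j$ is the mechanical energy lost in this step.

\smallskip\noindent\emph{Step 2: the motion.} With $X_h=\mathrm{id}+h\bu^j$ and $J_h=\det\nabla X_h$ put
\[
\eta^{j+1}=\eta^j+\tau b^j,\quad\Omega^{j+1}=X_\tau(\Omega^j),\quad\vr^{j+1}\circ X_\tau=\vr^j/J_\tau,\quad\bv^{j+1}\circ X_\tau=\bu^j .
\]

\noindent\emph{Step 3: the temperature.} Let $\vt^{j+1}$ be given by Lemma~\ref{lem:theta} with
\[
\mathfrak h=\tau\vr^{j+1}H^j+D^j/|\Omega^{j+1}| .
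\]

By induction, Lemmas~\ref{lem:rho} and~\ref{lem:theta} give $\vr^j,\vt^j\ge\exp(-A/n-C\int_0^TM)\ge1/\Gamma$. So Section~\ref{sec:3}
applies in every step, and the scheme runs up to time $T$.

For $t=t_j+h$ with $0\le h<\tau$ we define
\[
\eta_n(t)=\eta^j+hb^j,\qquad(\vr_n,\bu_n,\vt_n)(t)\circ X_h=(\vr^j/J_h,\bu^j,\vt^j)\quad\text{on }\Omega^j .
\]
The coupling gives $X_h\circ\bvp_{\eta^j}=\bvp_{\eta_n(t)}$. Hence $X_h(\Omega^j)=\Omega_{\eta_n(t)}$, and $(\bu_n,\partial_t\eta_n)$ is
coupled to $\eta_n$. An index $n$ on $p$, $Z$, $\mathcal L$, $\mathcal E$ and so on means that the quantity is formed with these
functions and with $\bff_n,g_n,H_n$. Along the trajectories,
\begin{equation}\label{traj}
|J_h-1|+|\nabla\bu_n\circ X_h-\nabla\bu^j|\le\tau C_n,\qquad|\nabla\vt_n\circ X_h-\nabla\vt^j|\le\tau C_n|\nabla\vt^j| .
\end{equation}
The following lemma is the reason for our choice of $M$ and $N$.

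\begin{lemma}\label{lem:key}
For all $t$ we have $\|\eta_n(t)\|_{W^{2,\infty}}\le M(t)/n$ and $[\log\vr_n(t)]_{1/2}\le N(t)/n$.
\end{lemma}

\begin{proof}
First, $\|\eta_n(t)\|_{W^{2,\infty}}\le A/n+\int_0^tM=M(t)/n$. The second claim holds at $t=0$. If it holds at $t_j$, then
Lemma~\ref{lem:rho} and $n\le M$ give, for $0\le h\le\tau$,
\[
[\log\vr_n(t_j+h)]_{1/2}\le\frac{N(t_j)}n\big(1+ChM(t_j)\big)(1+Chn)\le\frac{N(t_j)}n\big(1+h\sqrt n\,M(t_j)\big).
\]
This is at most $N(t_j+h)/n$, because $(\log N)'=\sqrt n\,M$.
\end{proof}

\subsection{Uniform estimates and total energy balance}\label{sec:est}
Let
\[
\mathcal E^j=\int_{\Omega^j}\Big(\frac12\vr^j|\bv^j|^2+E^j\Big)+\frac12\int_\omega|b^{j-1}|^2+K(\eta^j).
\]
We add \eqref{defD}, \eqref{stepE} and $K(\eta^{j+1})=K(\eta^j)+\tau K'(\eta^j)b^j+O(\tau^2C_n)$. The terms with $\bT^j$, $K'$ and
$D^j$ cancel, and we obtain
\begin{equation}\label{energy}
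\mathcal E^{j+1}=\mathcal E^j+\tau\Big(\int_{\Omega^j}\vr^j\bff^j\cdot\bu^j+\int_{\Omega^{j+1}}\vr^{j+1}H^j+\int_\omega g^jb^j\Big)
+O(\tau^2C_n)(1+\mathcal E^j).
\end{equation}
The mass is constant, so the bracket is bounded by $C(1+\|\bff^j\|_{L^\infty}+\|g^j\|_{L^2})(1+\mathcal E^{j+1})$. The discrete Gronwall
lemma gives $\mathcal E^j\le C$ for all $j$.

By Lemma~\ref{lem:K}, $\eta_n$ is therefore bounded in $W^{1,\infty}L^2\cap L^\infty W^{1,4}$. So all fluid domains lie in a fixed ball,
and for a subsequence
\[
\eta_n\to\eta\quad\text{uniformly on }[0,T]\times\omega .
\]
Let $T_*$ be the supremum of all $T'\le T$ such that $\eta(t)$ is admissible for $0\le t\le T'$. By Lemma~\ref{lem:chart}, $T_*>0$. We fix
such a $T'>0$ and put $I=(0,T')$; the constants may now depend on $T'$. By Lemma~\ref{lem:chart} again, $\overline I$ is covered by finitely
many relatively open \emph{chart intervals}, on whose closures $\eta$, and $\eta_n$ for large $n$, belong to a single chart. In particular
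$\og(\eta_n)\ge c$ and $|\Omega_{\eta_n}|\ge c$ on $\overline I$.

\begin{proposition}\label{prop:est}
We have $\sum_{t_j\le T'}D^j\le C$, and the following sequences are bounded on $I$:
\begin{gather*}
\eta_n\text{ in }W^{1,\infty}L^2\cap L^\infty W^{2,2},\qquad\vr_n|\bu_n|^2,\ \vr_n^\gamma,\ \vt_n^4\text{ in }L^\infty L^1,\\
\sigma_n,\ \vr_nH_n/\vt_n\text{ in }L^1L^1,\qquad\bu_n,\ \vt_n,\ \vt_n^{3/2},\ \log\vt_n\text{ in }L^2W^{1,2}.
\end{gather*}
\end{proposition}

\begin{proof}
The first line follows from $\mathcal E^j\le C$ and Lemma~\ref{lem:K}. Now sum \eqref{stepZ} with $\psi=1$ and recall that $Z\le C(1+E)$.
We obtain $\int Z^j\ge\int Z_0-o(1)$. Using \eqref{traj}, we also obtain the bounds for $\sigma_n$ and $\vr_nH_n/\vt_n$ (the interval
$[0,\tau)$ contributes at most $\tau C_n$), and
\[
\sum_{t_j\le T'}\frac{D^j}{|\Omega^{j+1}|}\int_{\Omega^{j+1}}\frac1{\vt^{j+1}}\le C .
\]
By Jensen's inequality and the $L^4$ bound, the mean value of $1/\vt^{j+1}$ is at least $c$. This bounds $\sum D^j$. The bounds for $\bu_n$,
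$\vt_n$, $\vt_n^{3/2}$ and $\nabla\log\vt_n$ follow from \eqref{sigma} and Lemmas~\ref{lem:korn} and~\ref{lem:sob}(c).

For $\log\vt_n$ itself it suffices to show that $|\{\vt^j\ge c\}|\ge c$ for some $c>0$, since then Lemma~\ref{lem:sob}(c) applies to
$(\log(c/\vt_n))_+$. Suppose first that $\vr_0\not\equiv0$. The lower bound for $\int Z^j$ gives $\int\vr^j(\log\vt^j)_-\le C$. So for small
$c$ the set $\{\vt^j\ge c\}$ carries half of the mass, and the $L^\gamma$ bound shows that its measure is not small. If $\vr_0\equiv0$, then
$\int\vr^j=o(1)$. Since $c_v\vr\log\vt-\vr\log\vr\le C\sqrt\vr\,(1+\sqrt{\vr\vt})$, we get $\int(\vt^j)^3\ge\int\vt_0^3-o(1)\ge c$, and the
claim follows from the $L^4$ bound.
\end{proof}

The assumption on $\gamma$ allows us to fix $q\in(4,q^*)$ and $\ell\in[2,\ell^*)$ with $\ell\le q$ and
\[
\frac1\gamma+\frac1q+\frac1\ell<1 .
\]
Lemma~\ref{lem:sob} and H\"older's inequality then show that, for some $\ep>0$, the following sequences are bounded:
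\begin{equation}\label{bounds}
\begin{gathered}
\bu_n,\ \log\vt_n\text{ in }L^2L^q,\qquad\vt_n\text{ in }L^3L^{3q/2}\cap L^5L^5,\qquad\partial_t\eta_n\text{ in }L^2L^\ell,\\
\vr_n\bu_n\text{ in }L^\infty L^{\frac{2\gamma}{\gamma+1}}\cap L^2L^{\ell'},\\
\vr_n|\bu_n|^2,\ \bS_n,\ Z_n,\ Z_n\bu_n,\ \vr_n\vt_n,\ \vt_n^4,\ \varkappa(\vt_n)\nabla\vt_n/\vt_n\text{ in }L^{1+\ep}L^{1+\ep}.
\end{gathered}
\end{equation}
Here $\frac{\gamma+1}{2\gamma}+\frac1q<1$, and the heat flux is bounded by $\sqrt{\varkappa(\vt_n)\sigma_n}$. The bounds in $L^2L^q$ also hold
with a slightly larger $q$.

\subsection{The approximate system}
A sequence of pairs $(\bphi_n,b_n)$, defined for $t\in[t',t'']\subset\overline I$, is called \emph{tame} if it is coupled to $\eta_n(t)$ at each
time and
\[
\sup_t\tn{(\bphi_n,b_n)(t)}_t\to0,\qquad\|\partial_t\bphi_n\|_{L^\infty L^\infty}+\|\partial_tb_n\|_{L^\infty W^{2,2}}\le C_n .
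\]
A fixed pair of class $C^3$ with compact support is tame whenever it is coupled to $\eta_n$.

\begin{proposition}\label{prop:approx}
The approximate solutions have the following properties.
\begin{itemize}
\item[(K1)] For every tame sequence, uniformly in $t\in[t',t'']$,
\[
\Big[\int_{\Omega_{\eta_n}}\vr_n\bu_n\cdot\bphi_n+\int_\omega\partial_t\eta_n\,b_n\Big]_{t'}^t=\int_{t'}^t\mathcal L_n(\bphi_n,b_n)+o(1).
\]
If $t'=0$, the initial values of $\vr_n\bu_n$ and $\partial_t\eta_n$ are understood to be $\vr^0\bv^0$ and $\eta_1$.
\item[(K2)] $(\vr_n,\bu_n)$ satisfies {\rm(O2)} on $\Omega_{\eta_n}$ with initial value $\vr^0$.
\item[(K3)] $\int_I\mathcal S_n(\psi)+\int Z^0\psi(0)\le o(1)$ for every $\psi$ as in {\rm(O3)}. Moreover $Z_n$ is compact in time.
\item[(K4)] $\mathcal E_n(t)-\mathcal E^0-\int_0^t\mathcal W_n\to0$ in $L^1(I)$.
\end{itemize}
\end{proposition}

\begin{proof}
(K1) For $t=t_j+h$ the bracket equals $\int_{\Omega^j}\vr^j\bu^j\cdot\bphi_n(t)\circ X_h+\int_\omega b^jb_n(t)$. Its derivative between two nodes
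consists of the inertial terms of $\mathcal L_n$. At $t_j$ it jumps by $-(R^j+\tau F^j)((\bphi_n,b_n)(t_j))$. By \eqref{mult} and
Proposition~\ref{prop:est}, the sum of the terms $R^j$ is at most $C\sup_t\tn{(\bphi_n,b_n)}_t=o(1)$. The inequality
$\|\nabla\bphi\|_{L^\infty}\le C\|\bphi\|_{L^\infty}^{1/3}[\nabla\bphi]_{1/2}^{2/3}$, applied to $\bphi_n(t)-\bphi_n(t_j)$, gives
\[
|\nabla\bphi_n(t)\circ X_h-\nabla\bphi_n(t_j)|\le\tau^{1/3}C_n .
\]
With \eqref{traj} and the energy bound it follows that $-F^j((\bphi_n,b_n)(t_j))$ differs from the remaining terms of $\mathcal L_n$ at time $t$ by
at most $\tau^{1/3}C_n$. The incomplete steps at the two ends contribute at most $\tau C_n$.

(K2) This is Lemma~\ref{lem:rho}.

(K3) Use \eqref{stepZ} with $\psi(t_{j+1})$, drop the term with $D^j$, and insert
\[
\psi(t_{j+1})\circ X_\tau=\psi(t_j)+\tau(\partial_t\psi+\bu^j\cdot\nabla\psi)(t_j)+O(\tau^2C_n).
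\]
Now sum over $j$. By \eqref{traj}, replacing the sums by time integrals costs at most $\tau C_n$. This proves the inequality. If $\psi\ge0$ does not
depend on $t$, the same computation and \eqref{bounds} show that the negative increments of $j\mapsto\int Z^j\psi$ have a bounded sum. This sequence
starts from a bounded value and is bounded above, so its total variation is bounded. It differs from $\int Z_n(t)\psi$ by at most $\tau C_n$, and
compactness in time follows.

(K4) For $t_j\le t<t_{j+1}$, \eqref{defD} gives $\mathcal E_n(t)=\mathcal E^j-D^j+O(\tau C_n)$, and \eqref{energy} gives
$\mathcal E^j=\mathcal E^0+\int_0^t\mathcal W_n+O(\tau C_n)$. Finally $\sum_j\tau D^j\le C\tau$.
\end{proof}

\section{Construction of a solution}\label{sec:5}

\subsection{The weak limits and the temperature}
Let $Q=\{(t,x):t\in I,\ x\in\Omega_{\eta(t)}\}$, and define $Q_n$ in the same way with $\eta_n$. Every compact subset of $Q$ lies in $Q_n$ for large
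$n$, and $1_{Q_n}\to1_Q$ a.e. So the weak limit of an equi-integrable sequence can be identified on cylinders $I'\times B\Subset Q$.

We pass to a subsequence for which $\vr_n,\bu_n,\vt_n$ converge weakly, or weakly$^*$, to $\vr,\bu,\vt$ in the spaces of Proposition~\ref{prop:est}.
On every cylinder $I'\times B\Subset Q$, the sequences $\vr_n$ and $\beta(\vr_n)$, $\beta\in\mathcal B$, are compact in time by (K2). So is
$\vr_n\log\vr_n$, which is approximated in $L^\infty L^1$ by such $\beta(\vr_n)$, uniformly in $n$. So is $\vr_n\bu_n$, by (K1) for the pairs
$(\bphi,0)$ with $\bphi\in C_c^\infty(B)$. Lemma~\ref{lem:prod} and \eqref{bounds} now give
\begin{equation}\label{conv}
\vr_n\bu_n\wto\vr\bu,\qquad\beta(\vr_n)\bu_n\wto\overline{\beta(\vr)}\,\bu,\qquad\vr_n\bu_n\otimes\bu_n\wto\vr\bu\otimes\bu\qquad\text{in }L^1 .
\end{equation}
In particular (O2) holds for $\beta(z)=z$, and therefore $\vr\in C_w(\overline I;L^\gamma)$. The trace of the last limit gives the weak convergence of
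the kinetic energy of the fluid.

\begin{lemma}\label{lem:temp}
For a subsequence $\vt_n\to\vt$ a.e., and $\vt>0$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
Let $\Theta=\vt/(1+\vt)$. We apply Lemma~\ref{lem:prod} to the pairs $(Z_n,\Theta_n)$, $(\vr_n\log\vr_n,\Theta_n)$, $(\vr_n,\log\vt_n)$ and
$(\vr_n,\Theta_n\log\vt_n)$. The first pair gives $\overline{Z\Theta}=\overline Z\,\overline\Theta$, and the others turn this into
\[
\frac{4a}3\big(\overline{\vt^3\Theta}-\overline{\vt^3}\;\overline\Theta\big)
+c_v\vr\big(\overline{\Theta\log\vt}-\overline\Theta\;\overline{\log\vt}\big)=0 .
\]
By \eqref{cov} for the Young measure of $\log\vt_n$, both brackets are non-negative. So the first one vanishes. As $\vt^3$ and $\Theta$ are strictly
increasing in $\log\vt$, the Young measure is a Dirac mass.
\end{proof}

By (F1) it follows that $\bS_n\wto\bS=\bS(\vt,\nabla\bu)$ and $\vr_n\bff_n\wto\vr\bff$.

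\subsection{The effective viscous flux}
Put $\tilde\mu=(1-\frac1d)\mu+\lambda$.

\begin{lemma}\label{lem:flux}
The sequence $p_n$ is equi-integrable on compact subsets of $Q$. For $\beta\in\mathcal B$,
\begin{equation}\label{flux}
\overline{p\,\beta(\vr)}-\overline p\;\overline{\beta(\vr)}
=\tilde\mu(\vt)\big(\overline{\beta(\vr)\Div\bu}-\overline{\beta(\vr)}\,\Div\bu\big)\qquad\text{a.e.\ in }Q .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The test function.} Let $\psi\in C_c^\infty(I'\times B)$ with $I'\times B\Subset Q$, and put
\[
\alpha_n=\psi\beta(\vr_n),\qquad\Phi_n=\nabla\Delta^{-1}\alpha_n,\qquad\bphi_n=\psi\Phi_n,\qquad
\bw_n=\partial_t\bphi_n+(\bu_n\cdot\nabla)\bphi_n .
\]
By (K2),
\begin{equation}\label{dtPhi}
\begin{gathered}
\partial_t\alpha_n+\Div(\alpha_n\bu_n)=G_n,\qquad\partial_t\Phi_n=\nabla\Delta^{-1}\big(G_n-\Div(\alpha_n\bu_n)\big),\\
G_n=\beta(\vr_n)(\partial_t\psi+\bu_n\cdot\nabla\psi)+\psi\,(\beta(\vr_n)-\vr_n\beta'(\vr_n))\Div\bu_n .
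\end{gathered}
\end{equation}
Since $\beta\circ\exp$ is bounded and Lipschitz, Lemma~\ref{lem:key} gives $[\alpha_n(t)]_{1/2}\le CN(t)/n$. From (F3) with $\ep=N(t)^{-2}$ we get
\[
\|\bphi_n(t)\|_{W^{1,\infty}}\le C\log N(t)=\frac{CM(t)}{\sqrt n},\qquad[\nabla\bphi_n(t)]_{1/2}\le C\Big(\log N(t)+\frac{N(t)}n\Big).
\]
Also $\|\partial_t\bphi_n\|_{L^\infty}\le C_n$, by \eqref{dtPhi} and (F3). So $(\bphi_n,0)$ is tame, and (K1) reads
\begin{equation}\label{tested}
\iint\psi^2p_n\beta(\vr_n)=\iint\big(\bS_n:\nabla\bphi_n-p_n\nabla\psi\cdot\Phi_n-\vr_n\bu_n\cdot\bw_n-\vr_n\bff_n\cdot\bphi_n\big)+o(1).
\end{equation}
By (F3), \eqref{dtPhi} and \eqref{bounds}, $\Phi_n$ is bounded in $L^\infty W^{1,m}(B)$ for every $m<\infty$, while $\partial_t\Phi_n$ and $\bw_n$ are
bounded in $L^2L^q(B)$. These estimates use $G_n$ only in $L^2L^{m_0}$ for some $m_0<2$.

\emph{Equi-integrability.} Take $\beta(z)=\beta_1(z/k)$, where $\beta_1\in\mathcal B$ is non-negative, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.
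Then $\beta(\vr_n)$ and $\vr_n\beta'(\vr_n)$ are bounded uniformly in $k$. They vanish outside $\{\vr_n\ge k\}$, which has measure at most $C/k$ at each
time. By H\"older's inequality, each of the norms of $\Phi_n$ and $\bw_n$ just listed is therefore at most $Ck^{-\ep}$ for some $\ep>0$. So \eqref{tested}
and \eqref{bounds} give
\[
\limsup_{n\to\infty}\iint_{\{\vr_n\ge2k\}}\psi^2\vr_n^\gamma\le Ck^{-\ep}.
\]
Hence $\psi^2\vr_n^\gamma$ is equi-integrable. The other terms of $p_n$ are covered by \eqref{bounds}.

\emph{The identity.} Now fix $\beta$, and put $\Phi=\nabla\Delta^{-1}(\psi\overline{\beta(\vr)})$, $\bphi=\psi\Phi$ and
$\bw=\partial_t\bphi+(\bu\cdot\nabla)\bphi$. By (K1) and \eqref{conv}, the momentum equation with pressure $\overline p$ holds in distributions on
$I'\times B$. We may test it with $\bphi$, by mollification, because $\Div\bphi$ is bounded and $\bphi$ inherits the bounds of $\bphi_n$. This gives
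\begin{equation}\label{testedlim}
\iint\psi^2\,\overline p\;\overline{\beta(\vr)}=\iint\big(\bS:\nabla\bphi-\overline p\,\nabla\psi\cdot\Phi-\vr\bu\cdot\bw-\vr\bff\cdot\bphi\big).
\end{equation}
We compare the right-hand sides of \eqref{tested} and \eqref{testedlim}. Since $\beta(\vr_n)$ is compact in time, $\Phi_n\to\Phi$ boundedly and a.e., for a
subsequence. Thus the second and fourth terms converge. Also $\bw_n\wto\bw$, since
$(\bu_n\cdot\nabla)\bphi_n=\Div(\bphi_n\otimes\bu_n)-\bphi_n\Div\bu_n$.

For the third term let $W=\partial_t\Phi_n+(\bu_n\cdot\nabla)\Phi_n$. Omitting $n$ and summing over repeated indices, we find from \eqref{dtPhi}
\[
\Div W=G-\alpha\Div\bu+\partial_iu_l\,\partial_l\Phi_i,\qquad
\partial_iW_j-\partial_jW_i=\partial_iu_l\,\partial_l\Phi_j-\partial_ju_l\,\partial_l\Phi_i .
\]
These are bounded in $L^2L^{3/2}(B)$. By (F3) the same holds for $\nabla(\psi W)$, and hence for the gradient of
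$\bw_n=\psi W+(\partial_t\psi+\bu_n\cdot\nabla\psi)\Phi_n$. Lemma~\ref{lem:prod} gives $\vr_n\bu_n\cdot\bw_n\wto\vr\bu\cdot\bw$.

In the first term the part containing $\nabla\psi$ converges. For the rest we use that $\nabla\Phi_n$ is symmetric with trace $\alpha_n$. Omitting $n$ again,
\[
\bS:\nabla\Phi=\tilde\mu(\vt)\,\alpha\Div\bu+\mu(\vt)\,\partial_j\big(\Phi_i\,\partial_iu_j-\Phi_j\Div\bu\big).
\]
The divergence on the right equals $\partial_iu_j\,\partial_j\Phi_i-\alpha\Div\bu$, so it is bounded in $L^{3/2}$. Its weak limit is the same expression
formed with $\bu$ and $\Phi$, because $\Phi_n$ converges strongly. Moreover $\mu(\vt_n)$ and $\tilde\mu(\vt_n)$ converge strongly in $L^4$. Subtracting
\eqref{testedlim} from the limit of \eqref{tested}, we obtain \eqref{flux} integrated against $\psi^2$.
\end{proof}

\subsection{Compactness of the density}

\begin{lemma}\label{lem:dens}
The limit satisfies {\rm(O2)}, and $\vr_n\to\vr$ a.e.\ for a subsequence.
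\end{lemma}

\begin{proof}
Let $\av\cdot$ refer to the Young measure of $\vr_n$, with variable $z$. Choose $T_k\in\mathcal B$ such that $0\le T_k'\le T_{k+1}'\le1$, $T_k'=1$ on
$[1/k,k]$, and $T_k'=0$ outside $[1/(2k),2k]$. Put
\[
V_k=\av{(T_k-\av{T_k})^2},\qquad V=\av{(z-\vr)^2},\qquad P_k=\overline{T_k(\vr)\Div\bu}-\av{T_k}\Div\bu .
\]

\emph{The variance is integrable.} By Lemmas~\ref{lem:temp} and~\ref{lem:flux}, $\tilde\mu(\vt)P_k$ is the covariance \eqref{cov} of $z^\gamma+\vt z$ and
$T_k(z)$. So $P_k\ge0$. Moreover
\[
\big(z^\gamma-z'^\gamma+\vt(z-z')\big)\big(T_k(z)-T_k(z')\big)\ge(1+\vt)\big(|T_k(z)-T_k(z')|^2-1\big).
\]
Indeed, if $|z-z'|\ge1$ then $|z^\gamma-z'^\gamma|\ge|z-z'|\ge|T_k(z)-T_k(z')|$, and otherwise the right-hand side is negative. Since
$\tilde\mu\le C(1+\vt)$, we get $V_k\le\frac12+CP_k$. On the other hand,
\[
\iint_QP_k=\lim_{n\to\infty}\iint\big(T_k(\vr_n)-\av{T_k}\big)\Div\bu_n\le C\Big(\iint_QV_k\Big)^{1/2}.
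\]
Hence $\iint_QV_k\le C$, and $V\in L^1(Q)$ by Fatou's lemma. Note that $V_k\le V$ by \eqref{cov}.

\emph{Renormalisation.} By (K2) and \eqref{conv} we have on $I\times\R^d$, with initial value $T_k(\vr_0)$,
\[
\partial_t\av{T_k}+\Div(\av{T_k}\bu)=G_k:=\overline{(T_k(\vr)-\vr T_k'(\vr))\Div\bu}.
\]
Here we may extend $\bu$ by Lemma~\ref{lem:sob}(a), since $\av{T_k}=0$ outside $Q$. Let $\beta\in\mathcal B$ with $\beta'=0$ on $[z_0,\infty)$, and apply
(F4). By the Cauchy--Schwarz inequality, the term containing $G_k$ satisfies
\[
\iint|\beta'(\av{T_k})G_k|\le C\Big(\iint_{Q\cap\{\av{T_k}\le z_0\}}\av{(T_k-zT_k')^2}\Big)^{1/2}.
\]
We have $|T_k-zT_k'|\le C(1+T_k)$, so the last integrand is at most $C(1+z_0^2+V)$. It tends to zero a.e., because $T_k-zT_k'\to0$ pointwise,
$|T_k-zT_k'|\le z$ and $\av{z^2}=V+\vr^2<\infty$. So the term vanishes as $k\to\infty$. Since $\av{T_k}\to\vr$ a.e., we obtain (O2).

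\emph{Strong convergence.} Define $L_k$ by $L_k''=T_k'/z$ and $L_k(0)=L_k'(0)=0$. Then $zL_k'-L_k=T_k$, and $L_k$ is the sum of a linear function and an
element of $\mathcal B$. We use $L_k$ in (O2) and in (K2), with test functions depending only on $t$. Since $P_k\ge0$, for a.e.\ $t$
\[
\int\big(\av{L_k}-L_k(\vr)\big)(t)=\int_0^t\!\int\big(T_k(\vr)\Div\bu-\overline{T_k(\vr)\Div\bu}\big)
\le\iint_Q|T_k(\vr)-\av{T_k}|\,|\Div\bu| .
\]
The right-hand side tends to zero, because $|T_k(\vr)-\av{T_k}|$ tends to zero a.e.\ and is bounded by $V^{1/2}\in L^2$. The integrand on the left is
non-negative and increases with $k$, because $L_k$ and $L_{k+1}-L_k$ are convex. So it vanishes a.e.\ for every $k$. As $L_k$ is strictly convex on
$[1/k,k]$, the Young measure is a Dirac mass where $\vr>0$. Where $\vr=0$ this is obvious.
\end{proof}

\subsection{Compactness of $\partial_t\eta_n$}
In this and the next two subsections, $I'$ is a chart interval.

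\begin{lemma}\label{lem:dteta}
We have $\partial_t\eta_n\to\partial_t\eta$ in $L^2(I';L^\ell(\omega))$, and $\tr_\eta\bu=\partial_t\eta\,\nu$.
\end{lemma}

\begin{proof}
Let $b\in C^\infty(\omega)$. By (K1) for the fixed pair $(\Ext b,b)$, the functions
\[
t\mapsto\int\vr_n\bu_n\cdot\Ext b+\int_\omega\partial_t\eta_n\,b
\]
are relatively compact in $L^1(I')$. The first summand has this property by itself, since $\vr_n\bu_n$ is compact in time on interior cylinders and bounded
in $L^\infty L^{2\gamma/(\gamma+1)}$. So the second summand has it too. With the bound in $L^\infty L^2$ this gives $\partial_t\eta_n\to\partial_t\eta$ in
$L^2W^{-1,2}$. By Lemma~\ref{lem:sob}(b), $\partial_t\eta_n=\nu\cdot\tr_{\eta_n}\bu_n$ is bounded in $L^2W^{1-1/m,m}$. Ehrling's inequality now gives the
convergence in $L^2L^\ell$.

The maps $\Psi_{\eta_n}^{\pm1}$ and their Jacobians converge uniformly. Hence $\bu_n\circ\Psi_{\eta_n}\wto\bu\circ\Psi_\eta$ in $L^2W^{1,m}(\Omega_\xi)$, and
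the traces converge weakly.
\end{proof}

\subsection{The pressure near the shell}

\begin{lemma}\label{lem:press}
We have $p_n\to p(\vr,\vt)$ and $E_n\to E(\vr,\vt)$ in $L^1(I\times\R^d)$.
\end{lemma}

\begin{proof}
For $0<\delta<r/5$ let $\Pi(z)=\delta\int_0^{z/\delta}\chi_0$ and $\bphi_n=\Pi(s-\eta_n(t,y))\,\chi\nu$. This field vanishes on the shell. By
Lemma~\ref{lem:key}, its first derivatives in space are bounded by $CM/n$ and its second derivatives by $C(\delta)M^2$. Its time derivative is bounded by
$M$. So $(\bphi_n,0)$ is tame.

The derivative $\Pi'=\Pi'(s-\eta_n)$ is non-negative and equals $1$ for $|s-\eta_n|\le2\delta$. It vanishes outside the strip
$\Sigma_n=\{|s-\eta_n|<5\delta\}$. With errors that are uniform in $n$, we have $\bphi_n=O(\delta)$ and
\[
\Div\bphi_n=\Pi'+O(\delta),\qquad|\partial_t\bphi_n|\le\Pi'|\partial_t\eta_n|,\qquad|\nabla\bphi_n|\le C\Pi'(1+|\nabla\eta_n|)+O(\delta).
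\]
Thus (K1) on $I'$ gives
\[
\iint_{\{|s-\eta_n|\le2\delta\}}p_n\le C\delta+o(1)
+C\iint_{\Sigma_n}\Big(|\vr_n\bu_n||\partial_t\eta_n|+(\vr_n|\bu_n|^2+|\bS_n|)(1+|\nabla\eta_n|)\Big).
\]
The first product contributes at most $C\delta^{1/\ell}\|\vr_n\bu_n\|_{L^2L^{\ell'}}\|\partial_t\eta_n\|_{L^2L^\ell}$. The second is bounded in $L^{1+\ep}$ for
some $\ep>0$, and $|\Sigma_n|\le C\delta$. So the right-hand side is at most $C\delta^\ep+o(1)$ for some $\ep>0$.

Away from the shell we have Lemma~\ref{lem:flux}, and near the ends of $I$ we have the bound in $L^\infty L^1$. Hence $p_n$ is equi-integrable, and so is
$E_n\le Cp_n$. The claim follows from Lemmas~\ref{lem:temp} and~\ref{lem:dens} and Vitali's theorem.
\end{proof}

\subsection{Compactness of the shell energy}

\begin{lemma}\label{lem:shell}
We have $\eta_n\to\eta$ in $L^2(I';W^{2,2}(\omega))$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a mollification of $\eta$ in space and time, and let $b_n=\eta_n-\zeta$. By Lemma~\ref{lem:key}, $(\Ext b_n,b_n)$ is tame. We use it in (K1) on
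$I'$. By \eqref{divF}, the pressure term is bounded by $C\|b_n\|_{L^\infty}$. So are the boundary terms in time and the terms with $\bff_n$ and $g_n$. By
\eqref{bounds}, the viscous and convective terms are bounded by $C\|b_n\|_{L^\infty W^{1,m}}$ for some large $m\ge4$. The two terms with $\partial_tb_n$ are
bounded by $C\|\partial_tb_n\|_{L^2L^\ell}$. Hence
\[
\int_{I'}K'(\eta_n)b_n\le C\big(\|b_n\|_{L^\infty W^{1,m}}+\|\partial_tb_n\|_{L^2L^\ell}\big)+o(1),
\]
with $C$ independent of $\zeta$.

By interpolation, $\eta_n\to\eta$ in $C(\overline{I'};W^{1,m})$. Also $\int_{I'}K'(\zeta)b_n\to\int_{I'}K'(\zeta)(\eta-\zeta)$ by weak convergence. With
\eqref{mono} and Lemma~\ref{lem:dteta} we conclude that
\[
\limsup_{n\to\infty}\|\nabla^2(\eta_n-\zeta)\|_{L^2L^2}^2
\le C\big(\|\eta-\zeta\|_{L^\infty W^{1,m}}+\|\partial_t(\eta-\zeta)\|_{L^2L^\ell}+\|\eta-\zeta\|_{L^2W^{2,2}}\big).
\]
The right-hand side tends to zero with the mollification parameter.
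\end{proof}

Since $K$ is a polynomial and $\eta_n$ is bounded in $L^\infty W^{2,2}$, it follows that $K(\eta_n)\to K(\eta)$ in $L^1(I)$ and $K'(\eta_n)\to K'(\eta)$ in
$L^1(I;W^{-2,2})$.

\subsection{Proof of Theorem~\ref{thm:main}}
The limit lies in the spaces of Definition~\ref{def:weak}, by Proposition~\ref{prop:est} and Lemma~\ref{lem:temp}. The kinematic condition and (O2) were proved
in Lemmas~\ref{lem:dteta} and~\ref{lem:dens}.

\emph{Momentum.} By a partition of unity in time, we may assume that $(\bphi,b)$ is supported in a chart interval. All terms in (K1) converge for fixed test
functions. So (O1) holds for $(\Ext b,b)$. It also holds for $(\bphi_0,0)$ if $\bphi_0$ is smooth and vanishes near the shell, and by mollification if $\bphi_0$ is
Lipschitz and vanishes near the shell. The field $\bphi_0=\bphi-\Ext b$ is Lipschitz and vanishes on the shell. Replace each of its components $\phi$ by
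$\operatorname{sgn}(\phi)(|\phi|-\delta)_+$. The new field vanishes near the shell, and as $\delta\to0$ its derivatives converge boundedly and a.e. This proves (O1).

\emph{Entropy.} We have $Z_n\to Z$ a.e. By \eqref{bounds} and (F1), the sequences $Z_n$, $Z_n\bu_n$ and $\varkappa(\vt_n)\nabla\vt_n/\vt_n$ converge weakly in $L^1$
to the corresponding expressions in $(\vr,\bu,\vt)$. The production $\sigma_n$ is a non-negative quadratic form in $(\nabla\bu_n,\nabla\vt_n)$ whose coefficients
converge a.e.\ in $Q$. Egorov's theorem and weak lower semicontinuity give $\iint\sigma\psi\le\liminf\iint\sigma_n\psi$. Fatou's lemma applies to
$\vr_nH_n\psi/\vt_n$. So (K3) implies (O3).

\emph{Energy.} By \eqref{conv} and Lemmas~\ref{lem:dteta}--\ref{lem:shell}, $\mathcal E_n\wto\mathcal E$ in $L^1(I)$. By (F1), $\mathcal W_n\wto\mathcal W$ in
$L^1(I)$. Since $\mathcal E^0\to\mathcal E_0$, (K4) implies (O4).

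\emph{The interval of existence.} The function $\eta$ and the time $T_*$ were fixed in Section~\ref{sec:est} before $T'$ was chosen. If $\eta(T_*)$ is admissible,
then $T_*=T$ by Lemma~\ref{lem:chart}, and we take $T'=T$. Otherwise a diagonal subsequence for $T'\uparrow T_*$ gives one quadruplet which is a weak solution on
every $(0,T')$ with $T'<T_*$. In this case $\eta(T_*)$ belongs to no chart, because such a chart would also contain the admissible functions $\eta(t)$ for $t$
slightly smaller than $T_*$. By Lemma~\ref{lem:chart}, $\bvp_{\eta(T_*)}$ is not injective or $\og(\eta(T_*))$ has a zero. \qed

\end{document}
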